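\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mW}{\mathcal{W}}
\renewcommand{\hat}{\widehat}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{High-Dimensional Linear Classifiers:\\ Error Estimation and Tolerant Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how well the error $\OPT$ of the best linear classifier can be estimated from a sample that is too small to learn one. The covariates are $p$-dimensional Gaussian and the labels are arbitrary. We construct an estimator that lies between $\OPT-\eps$ and $C_*\OPT+\eps$ and uses $O(p^{1-c})$ observations, where $c>0$ does not depend on $p$ and
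$C_*=1/\{2\,\mathrm{erfc}(\sqrt{\log 2})\}=2.0917\ldots$
The covariance may be unknown, provided that it is well conditioned. The constant is optimal: any smaller ratio requires $p/4$ observations, even with identity covariance. We also characterize all pairs of distances for which halfspaces can be tolerantly tested with a sublinear sample, and we prove that $c$ must tend to zero with $\eps$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X_1,y_1),\ldots,(X_n,y_n)$ be independent copies of a pair $(X,y)$, where $X\sim\mathcal N_p(0,\Sigma)$ with $p\ge2$, and $y\in\{-1,1\}$. Let $\mH$ be the class of halfspaces $x\mapsto\sgn(w^\top x-t)$, including the two constant classifiers. Our target is
\[
\OPT=\min_{f\in\mH}\Pr(f(X)\ne y).
\]
The conditional law of $y$ given $X$ is unrestricted. In particular, the setting covers:
\begin{itemize}
\item \textit{Binary choice models}: $\E[y\mid X]$ is an unknown function of one index $\beta^\top X$.
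\item \textit{Adversarial label noise}: $y$ agrees with a halfspace outside an arbitrary set of small probability.
\item \textit{Property testing}: $y=F(X)$ for a Boolean function $F$, and $\OPT$ is the distance from $F$ to $\mH$.
\end{itemize}
We work in the sublinear regime
\[
p\to\infty\quad\text{and}\quad n/p\to0,
\]
where even a noiseless halfspace cannot be learned.

There are three reasons to estimate $\OPT$ in this regime. First, it tells us from a pilot study whether collecting a full training set is worthwhile. Second, it is the distance approximation problem, or tolerant testing problem \cite{PRR}, for one of the basic classes of property testing. Third, it is a natural case in which to ask whether the value of a nonconvex optimization problem is cheaper to estimate than its solution.

Sublinear methods are known in two special situations. Kong and Valiant \cite{KV} estimate $\OPT$ when the labels follow a logistic model. They leave more general losses and models open, and they remark that strong results for classification seem to require stringent assumptions on the data and labels. Balcan et al.\ \cite{BBBY} and Harms \cite{Harms} distinguish $\OPT=0$ from $\OPT\ge\eps$ with about $\sqrt p$ observations when $\Sigma=I_p$. To our knowledge, no constant-factor approximation of $\OPT$ from $o(p)$ observations was known for arbitrary labels, even when $\Sigma=I_p$.

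This leaves three questions:
\textit{
\begin{enumerate}
\item Does a sublinear sample determine $\OPT$ up to a constant factor, and what is the best factor?
\item For which $\eps_1<\eps_2$ does a sublinear sample distinguish $\OPT\le\eps_1$ from $\OPT\ge\eps_2$?
\item Can a constant factor be achieved with a fixed power of $p$ below one, such as $\sqrt p$?
\end{enumerate}}
\noindent
We answer all three:
\begin{itemize}
\item[-] \textit{Sharp ratio}: The best factor is $C_*=2.0917\ldots$ It is attained, up to an additive error $\eps$, with $O(p^{1-c})$ observations. Every smaller factor requires $p/4$ observations.
\item[-] \textit{Phase boundary}: Tolerant testing takes $O(p^{1-c})$ observations if $\eps_2>\Psi(\eps_1)$, and $\Theta(p)$ otherwise. The function $\Psi$ is the value of an extremal problem in the plane, and $2\eps\le\Psi(\eps)\le C_*\eps$ for $\eps\le1/4$.
\item[-] \textit{Degenerating exponent}: No constant factor is achievable with an exponent that stays below one as $\eps\to0$.
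\end{itemize}

The estimator evaluates classifiers that it cannot construct. It uses noisy pilot estimates of their indices and removes the noise at the level of moments. The constant comes from a separate inequality: $1-1/C_*$ is the Gaussian $L^1$ distance from the sign function to the linear functions.

\subsection{Error Estimation with Few Observations}
We recall why the existing approach does not give a constant factor. For $\Sigma=I_p$, the testers in \cite{MORS,BBBY,Harms} are based on $\E y$ and $\|\E[yX]\|^2$. Among labelings with a given mean, halfspaces maximize the second quantity. Start from a balanced halfspace. Flipping the labels in a slab of width $\eps$ around its boundary lowers this quantity by order $\eps^2$. Flipping a random $\eps$-fraction of the labels lowers it by order $\eps$. In both cases $\OPT$ is of order $\eps$.

A better estimator must therefore locate the errors along the index. It must also improve the index itself, since adversarial labels can tilt $\E[yX]$ away from the best direction. With $n=o(p)$, neither the first index nor any improved one can be estimated consistently.

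\subsection{Related Works}
Sublinear estimation of explained variance was developed in \cite{Dicker,VG,KV}. We handle the unknown covariance as in \cite{KV}, by approximating $\Sigma^{-1}$ with a polynomial in $\Sigma$. Related moment methods treat generalized linear models \cite{CLM} and the distribution of regression coefficients \cite{FSWW}. Sawaya, Uematsu and Imaizumi \cite{SUI}, building on \cite{Bellec}, recover the link of a single-index model by deconvolving a noisy pilot index when $p/n$ converges. We use a moment version of that device, with independent replicates in place of a deconvolution kernel, and we iterate it.

When labels can be queried at chosen points, halfspaces can be tested \cite{MORS}, and even tolerantly tested for any $\eps_1<\eps_2$ \cite{DMN}, at a cost independent of $p$. Random observations are more restrictive. With no assumption on the covariates, testing already requires a linear sample \cite{CFHPS}. Chen et al.\ \cite{CFHS} prove an $\Omega(p^{2/3})$ lower bound for Gaussian covariates with unknown covariance. Their query algorithm multiplies two independent coarse estimates of an index, which is the simplest case of the statistics below.

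Efficient learners with error $O(\OPT)+\eps$ are known \cite{ABL,DKS18}, and they use at least linearly many observations. Our analysis grows a subspace by adding conditional first moments, a technique taken from \cite{DIKZ}; see also \cite{TDD}. The linear lower bound uses the hidden-direction construction \cite{DKS17,DPLB} and the usual second-moment method.

\subsection{Notation}
Let $Z$ be a standard normal variable, with density $\varphi$ and tail $Q(t)=\Pr(Z>t)$. The orthonormal Hermite polynomials are $h_k(x)=\sum_{l\le k}h_{kl}x^l$. We use Mehler's formula: $\E[h_j(Z)h_k(Z')]=\rho^k1\{j=k\}$ for a standard Gaussian pair with correlation $\rho$. Write $\gamma_k(t)=\E[\sgn(Z-t)h_k(Z)]$ and $\langle a,b\rangle_\Sigma=a^\top\Sigma b$, with norm $\|a\|_\Sigma$. The constants of the paper are
\[
r_*=\sqrt{2\log2},\qquad \eps_*=2Q(r_*)=0.2390\ldots,\qquad C_*=\frac1{2\eps_*}=2.0917\ldots
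\]

\subsection{Organization}
Section \ref{sec:method} defines the estimator and Section \ref{sec:main} states the results. Section \ref{sec:outline} reduces the two main theorems to three propositions. Section \ref{sec:disc} lists the remaining questions. Appendix \ref{sec:boolean} treats deterministic labels, and Appendix \ref{sec:proofs} contains the proofs.

\section{Statistical Estimation Procedure}\label{sec:method}

The procedure has three steps:
\begin{enumerate}
\item[(i)] Form pilot estimates for a finite family of indices.
\item[(ii)] Estimate joint moments of the label and the true indices.
\item[(iii)] Use these moments to minimize the classification error over linear combinations of the indices.
\end{enumerate}
An integer $K\ge2$ controls the accuracy. The constants $N$, $B$ and $A$ below depend only on $K$ and on a bound $\kappa$ for the condition number of $\Sigma$. They are fixed in Appendix \ref{sec:proof-est}. Put
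\[
M=KN+1,\qquad n_0=\lceil Ap^{1-1/M}\rceil,\qquad n=Mn_0,
\]
and split the data into $M$ batches of size $n_0$.

\subsection{Index Estimation}
The indices are labeled by finite rooted ordered trees whose vertices carry a mark in $\{0,1\}$. We write $T=[\omega;T_1,\ldots,T_k]$ for the tree with root mark $\omega$ and subtrees $T_1,\ldots,T_k$, where $k\ge0$. Its number of vertices is $|T|$. Define recursively
\[
v_T=\E\Big[y^\omega X\prod_{j=1}^kv_{T_j}^\top X\Big]\in\R^p.
\]
For example, $v_{[1]}=\E[yX]$ and $v_{[0;T]}=\Sigma v_T$.

Given a tree with at most $M$ vertices, assign a different batch to each vertex. If $I$ is the batch at the root, the pilot estimator is
\[
\hat v_T=\frac1{n_0}\sum_{i\in I}y_i^\omega X_i\prod_{j=1}^k\hat v_{T_j}^\top X_i,
\]
where each $\hat v_{T_j}$ is computed from the batches of its own subtree. This estimator is unbiased, but its error is typically much longer than $v_T$.

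\subsection{Moment Estimation}
With the same conventions, define
\[
\mu_T=\E\Big[y^\omega\prod_{j=1}^kv_{T_j}^\top X\Big],\qquad
\hat\mu_T=\frac1{n_0}\sum_{i\in I}y_i^\omega\prod_{j=1}^k\hat v_{T_j}^\top X_i .
\]
Given $X_i$, the pilot indices $\hat v_{T_j}^\top X_i$ are independent unbiased measurements of the true indices. This holds even when some of the $T_j$ coincide, because they use different batches. The measurement errors therefore cause no bias in $\hat\mu_T$. We compute $\hat\mu_T$ for every $T$ with $|T|\le M$, reusing the batches from one tree to the next.

\subsection{Error Estimation}
For a coefficient vector $\alpha=(\alpha_T)_{|T|\le N}$, let $w_\alpha=\sum_T\alpha_Tv_T$. For $0\le l\le K$, multilinearity gives
\begin{align*}
q(\alpha)&:=\|w_\alpha\|_\Sigma^2=\sum_{T_1,T_2}\alpha_{T_1}\alpha_{T_2}\,\mu_{[0;T_1,T_2]},\\
\nu_l(\alpha)&:=\E[y(w_\alpha^\top X)^l]=\sum_{T_1,\ldots,T_l}\alpha_{T_1}\cdots\alpha_{T_l}\,\mu_{[1;T_1,\ldots,T_l]}.
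\end{align*}
Let $\hat q$ and $\hat\nu_l$ be the same expressions with $\hat\mu$ in place of $\mu$. Put
\[
\Gamma_t(q,\nu)=\sum_{k=0}^K\gamma_k(t)\sum_{l=0}^kh_{kl}\,\nu_l\,q^{-l/2}.
\]
At $(q(\alpha),\nu(\alpha))$, this is the correlation of $y$ with the degree-$K$ Hermite truncation of the halfspace $\sgn(w_\alpha^\top X/\sqrt{q(\alpha)}-t)$. Our estimator is
\begin{equation}\label{eq:est}
\hat O_K=\frac{1-\hat R}2,\qquad
\hat R=\max\Big\{|\hat\mu_{[1]}|,\ \sup_{\|\alpha\|_1\le B,\ \hat q(\alpha)\ge1/2,\ t\in\R}\Gamma_t(\hat q(\alpha),\hat\nu(\alpha))\Big\},
\end{equation}
with $\sup\emptyset=-\infty$.

\begin{remark}[Computation]
For fixed $K$ and $\kappa$, the moments take $O(np)$ arithmetic operations. The optimization in \eqref{eq:est} involves a number of variables that does not depend on $p$.
\end{remark}

\section{Main Theoretical Results}\label{sec:main}

\begin{assumption}[Well-conditioned Gaussian covariates]\label{as}
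$X\sim\mathcal N_p(0,\Sigma)$, where $\kappa^{-1}I_p\preceq\Sigma\preceq I_p$ for a known constant $\kappa\ge1$.
\end{assumption}
The matrix $\Sigma$ is unknown. The upper bound $I_p$ is a normalization, since rescaling $X$ does not change $\OPT$. All lower bounds below hold with $\Sigma=I_p$ known. Constants in $O(\cdot)$ may depend on $\kappa$ and on the accuracy parameters, but not on $p$ or on the law of the labels.

\subsection{Sharp Approximation Ratio}

\begin{theorem}\label{thm:ratio}
\begin{enumerate}
\item[(a)] Let $\eps\in(0,1)$ and $K=\lceil(8/\eps)^4\rceil$. The estimator \eqref{eq:est} uses $O(p^{1-c})$ observations, where $c\ge\kappa^{-1}\exp(-\mathrm{poly}(1/\eps))$. Under Assumption \ref{as}, with probability at least $2/3$,
\[
\OPT-\eps\le\hat O_K\le C_*\OPT+\eps .
\]
\item[(b)] Let $1\le C<C_*$ and $0\le\eps<(1-C/C_*)/4$. Suppose that an estimator lies in $[\OPT-\eps,\,C\,\OPT+\eps]$ with probability at least $2/3$ under every law with $\Sigma=I_p$. Then it uses at least $p/4$ observations.
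\end{enumerate}
\end{theorem}
The ratio is thus the same whether or not the covariance is known. As usual, the median of independent repetitions raises the probability $2/3$ to any fixed level below one.

\subsection{Phase Boundary for Tolerant Testing}
An \textit{$(\eps_1,\eps_2)$-tester} accepts with probability at least $2/3$ if $\OPT\le\eps_1$, and rejects with probability at least $2/3$ if $\OPT\ge\eps_2$. Empirical risk minimization gives such a tester with $O(p/(\eps_2-\eps_1)^2)$ observations, by the Vapnik--Chervonenkis inequality.

Let $(\xi,\zeta)\sim\mathcal N_2(0,I_2)$, and let $\mG$ be the set of measurable functions $g:\R^2\to[-1,1]$. We regard $g$ as the conditional mean of a label, so that a classifier $f$ has error $(1-\E[gf])/2$. Let $\opt_2(g)$ be the smallest error of a halfspace in the plane. Let $\opt_1(g)$ be the smallest error of a halfspace that depends only on $\xi$. Constant classifiers are allowed in both. Define
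\begin{equation}\label{eq:Psi}
\Psi(\eps)=\max\big\{\opt_1(g):\ g\in\mG,\ \ \opt_2(g)\le\eps,\ \ \E[\zeta\,g(\xi,\zeta)\mid\xi]=0\big\}.
\end{equation}
The last constraint says that first moments reveal nothing about the direction $\zeta$, even after $\xi$ is known. The maximum is attained by Proposition \ref{prop:plane}.

\begin{theorem}\label{thm:phase}
Let $0\le\eps_1<\eps_2\le1/2$.
\begin{enumerate}
\item[(a)] If $\eps_2>\Psi(\eps_1)$, then for some $c=c(\eps_1,\eps_2,\kappa)>0$ there is an $(\eps_1,\eps_2)$-tester under Assumption \ref{as} that uses $O(p^{1-c})$ observations.
\item[(b)] If $\eps_2\le\Psi(\eps_1)$, then every $(\eps_1,\eps_2)$-tester for $\Sigma=I_p$ uses at least $p/4$ observations.
\item[(c)] We have $\min\{2\eps,1/2\}\le\Psi(\eps)\le\min\{C_*\eps,1/2\}$ for all $\eps\in[0,1/2]$. Moreover, $\Psi(\eps_*)=C_*\eps_*=1/2$.
\end{enumerate}
\end{theorem}
There is no intermediate regime: for no fixed pair $(\eps_1,\eps_2)$ is the sample complexity of order $p/\log p$, for instance. By (c), a factor of $2$ requires a linear sample at every noise level $\eps_1\in(0,1/4]$, however small.

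\subsection{Dependence of the Exponent on the Accuracy}

\begin{theorem}\label{thm:exp}
For every $c\in(0,1)$ there are $a>0$ and $p_0$ with the following property. For all $\eps\in(0,a^2)$ and $p\ge p_0$, every $(\eps,a\sqrt\eps)$-tester for $\Sigma=I_p$ uses more than $p^{1-c}$ observations.
\end{theorem}
For any constant $C$, we have $(C+2)\eps<a\sqrt\eps$ once $\eps$ is small. Hence the exponent $c$ in Theorem \ref{thm:ratio}(a) must tend to zero with $\eps$, and this remains true if $C_*$ is replaced by any larger constant. In particular, no method using $\widetilde O(\sqrt p)\,\mathrm{poly}(1/\eps)$ observations achieves a constant factor.

\section{Proof Outline}\label{sec:outline}

We deduce Theorems \ref{thm:ratio} and \ref{thm:phase} from three propositions. These propositions and Theorem \ref{thm:exp} are proved in Appendix \ref{sec:proofs}.

\subsection{Upper Bounds (Theorems \ref{thm:ratio}(a) and \ref{thm:phase}(a))}
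We relax the constraints in \eqref{eq:Psi} by setting
\begin{align*}
\mG_K(\eps)&=\big\{g\in\mG:\ \opt_2(g)\le\eps+1/K,\ \ |\E[g\,h_k(\xi)\zeta]|\le1/K\text{ for }0\le k\le K\big\},\\
\Psi_K(\eps)&=\sup_{g\in\mG_K(\eps)}\opt_1(g).
\end{align*}

\subsubsection{Error of the Estimator}
\begin{proposition}\label{prop:est}
The constants in Section \ref{sec:method} can be chosen with $M\le\kappa\exp(O(K^4\log K))$ so that, under Assumption \ref{as}, with probability at least $2/3$,
\[
\OPT-2K^{-1/4}\le\hat O_K\le\Psi_K(\OPT)+2K^{-1/4}.
\]
\end{proposition}
The left inequality holds because every candidate in \eqref{eq:est} is a halfspace. For the right one, we show that the vectors $v_T$ span an index $\xi$ that first moments cannot improve further. The remaining part of the optimal index plays the role of $\zeta$.

\subsubsection{The Planar Problem}
\begin{proposition}\label{prop:plane}
The maximum in \eqref{eq:Psi} is attained, and $\Psi_K(\eps)\downarrow\Psi(\eps)$ as $K\to\infty$. Moreover,
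\[
\Psi_K(\eps)\le C_*\eps+6K^{-1/4}.
\]
\end{proposition}
The two propositions give Theorem \ref{thm:ratio}(a) with $c=1/M$. For Theorem \ref{thm:phase}(a), choose $K$ with $\Psi_K(\eps_1)+4K^{-1/4}<\eps_2$, and accept if $\hat O_K<\eps_2-2K^{-1/4}$. This is a valid tester because $\Psi_K$ is nondecreasing. Letting $K\to\infty$ also gives $\Psi(\eps)\le C_*\eps$. The bound $\Psi\le1/2$ holds because constant classifiers are allowed.

\subsection{Lower Bounds (Theorems \ref{thm:ratio}(b) and \ref{thm:phase}(b), (c))}
\begin{proposition}\label{prop:lower}
Let $g\in\mG$ satisfy $\E[\zeta g\mid\xi]=0$, and let $n<p/4$. There are laws $P_0$ and $(P_v)$ with $\Sigma=I_p$, and a prior on $v$, such that
\[
\OPT(P_0)=\opt_1(g),\qquad\OPT(P_v)\le\opt_2(g),\qquad\mathrm{TV}\big(P_0^{\otimes n},\E_vP_v^{\otimes n}\big)<1/3.
\]
\end{proposition}
Applying this to a maximizer in \eqref{eq:Psi} proves Theorem \ref{thm:phase}(b). Two examples complete the proof of part (c).
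\begin{enumerate}
\item[(i)] For $0<\eps\le1/4$, let $Q(s)=\eps$ and $g=\sgn(|\zeta|-s)$. Then $\E[\zeta g\mid\xi]=0$ by symmetry. The halfspace $\sgn(\zeta-s)$ has error $\eps$, while $\opt_1(g)=2\eps$. Thus $\Psi(\eps)\ge2\eps$. Monotonicity of $\Psi$ covers $\eps>1/4$.
\item[(ii)] Let $g=\sgn(\zeta)\sgn(r_*-|\zeta|)$. Then $\E[\zeta g\mid\xi]=2\varphi(0)-4\varphi(r_*)=0$. The halfspace $\sgn(\zeta)$ has error $\eps_*$, while $\opt_1(g)=1/2$. Thus $\Psi(\eps_*)=1/2$.
\end{enumerate}
Finally, under the conditions of Theorem \ref{thm:ratio}(b) we have $C\eps_*+\eps<1/2-\eps$. The estimator then yields an $(\eps_*,1/2)$-tester, which needs $p/4$ observations by (ii) and Theorem \ref{thm:phase}(b).

\section{Conclusion and Discussion}\label{sec:disc}
For Gaussian covariates and arbitrary labels, a sublinear sample determines the optimal linear classification error up to the factor $C_*$ and no better. The function $\Psi$ describes the full boundary between sublinear and linear sample complexity.

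Three questions remain. (a) We have no closed form for $\Psi$ on $(0,\eps_*)$, although Theorem \ref{thm:phase}(c) determines it to within five percent. (b) The exponent $c$ must vanish with $\eps$, but we do not know whether it can be polynomial in $\eps$. (c) The variance bound for the moment estimators uses only moment conditions, whereas the constant $C_*$ relies on Gaussianity. The ratio for other covariate distributions is open.

\appendix

\section{Deterministic Labels}\label{sec:boolean}
Our hard instances may have random labels. A standard device shows that the lower bounds also hold for Boolean functions, after $\eps_1$ is increased and $\eps_2$ is decreased by arbitrarily small amounts.

Fix $p$, $n$ and a regression function $g:\R^p\to[-1,1]$. Partition $\R^p$ into cubes of side $\iota$. Let $F$ be a random Boolean function that is constant on each cube. Its values on different cubes are independent, and each has mean equal to the Gaussian average of $g$ on that cube.

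As $\iota\to0$, these averages converge to $g$ in $L^1$, and $n$ covariates fall into distinct cubes with probability tending to one. Hence the law of $n$ observations labeled by $F$ converges in total variation to their law under $g$. For each $f\in\mH$, the variance of $\E_X[Ff]$ is at most the largest mass of a cube. So $\E_X[Ff]\to\E_X[gf]$ in probability, and the convergence is uniform in $f$ because $\mH$ is compact in $L^1$. Thus the value of $\OPT$ for $F$ converges in probability to that for $g$. Dominated convergence handles the priors on $v$, and our total variation bounds are strictly below $1/3$.

\section{Proofs of the Results}\label{sec:proofs}

We use two standard facts about Gaussian thresholds (compare \cite{KOS}), and include their proofs.

\begin{lemma}\label{lem:tail}
\begin{enumerate}
\item[(a)] If $(Z,Z')$ is a standard Gaussian pair with correlation $\cos\vartheta$, where $\vartheta\in[0,\pi/2]$, then $\Pr(\sgn(Z-t)\ne\sgn(Z'-t))\le\vartheta/\pi$.
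\item[(b)] Every monotone $f:\R\to[-1,1]$ is almost everywhere a mixture of halfspaces on $\R$. It lies within $L^2(\varphi)$ distance $2K^{-1/4}$ of its degree-$K$ Hermite truncation.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For independent standard normal $Z_1$ and $Z_2$, the process $a\mapsto Z_1\cos a+Z_2\sin a$ is stationary. It crosses level $t$ at most twice per period. The expected number of crossings in $[0,\vartheta]$ is therefore at most $\vartheta/\pi$.

(b) The mixture is $f(x)=\frac12\int_{-1}^1\sgn(f(x)-a)\,da$. By convexity, it suffices to bound the truncation error of $\sgn(x-t)$. Take $\cos\vartheta=e^{-1/K}$. Since $\cos\vartheta\le e^{-\vartheta^2/2}$, we have $\vartheta\le\sqrt{2/K}$. Mehler's formula and (a) give
\[
(1-e^{-1})\sum_{k>K}\gamma_k(t)^2\le\sum_{k}\gamma_k(t)^2(1-e^{-k/K})\le\frac{2\vartheta}\pi .
\]
Hence $\sum_{k>K}\gamma_k(t)^2\le4K^{-1/2}$.
\end{proof}

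\subsection{Proof of Proposition \ref{prop:est}}\label{sec:proof-est}
The first lemma controls the moment estimators.

\begin{lemma}\label{lem:var}
Let $\Lambda=(2M-1)!!$. For $|T|\le M$, we have $\E\hat\mu_T=\mu_T$, $\mu_T^2\le\Lambda^M$, and
\[
\Var(\hat\mu_T)\le\Lambda^M\,\frac{(1+p/n_0)^M-1}p\le\Lambda^M\{(1+1/A)^M-1\}.
\]
\end{lemma}
\begin{proof}
Unbiasedness of $\hat v_T$ and $\hat\mu_T$ follows by induction from independence of the batches. Since $\Sigma\preceq I_p$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\E\prod_{j=1}^m(a_j^\top X)^2\le\Lambda\prod_{j=1}^m\|a_j\|^2\qquad(m\le M).
\end{equation}
By induction, $\|v_T\|^2$ and $\mu_T^2$ are at most $\Lambda^{|T|}$. Put $\varrho=p/n_0$. We prove by induction that
\begin{equation}\label{eq:cov}
\Cov(\hat v_T)\preceq p^{-1}\Lambda^{|T|}\{(1+\varrho)^{|T|}-1\}I_p .
\end{equation}

Let $T=[\omega;T_1,\ldots,T_k]$. Write $V_j=\Lambda^{|T_j|}$, $W_j=V_j\{(1+\varrho)^{|T_j|}-1\}$ and $e_j=\hat v_{T_j}-v_{T_j}$. The $e_j$ are independent and centered. By the induction hypothesis, $\Cov(e_j)\preceq(W_j/p)I_p$, and so $\E\|e_j\|^2\le W_j$.

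Fix a unit vector $a$ and condition on the pilots of the subtrees. By \eqref{eq:holder}, the conditional variance of $a^\top\hat v_T$ is at most $(\Lambda/n_0)\prod_j\|\hat v_{T_j}\|^2$. Its expectation is at most
\[
\frac{\Lambda\varrho}p\prod_j(V_j+W_j).
\]
The conditional mean is a multilinear form $F(\hat v_{T_1},\ldots,\hat v_{T_k})$ with $|F(a_1,\ldots,a_k)|^2\le\Lambda\prod_j\|a_j\|^2$. Expand it as $\sum_{J\subset\{1,\ldots,k\}}F_J$, where $F_J$ has argument $e_j$ for $j\in J$ and $v_{T_j}$ otherwise. These terms are orthogonal. For nonempty $J$, condition on all but one of the $e_j$ with $j\in J$. Applying the covariance bound to the remaining one gives
\[
\E F_J^2\le\frac\Lambda p\prod_{j\in J}W_j\prod_{j\notin J}V_j .
\]
Adding the two parts of the variance, we obtain
\[
\Var(a^\top\hat v_T)\le\frac\Lambda p\Big\{(1+\varrho)\prod_j(V_j+W_j)-\prod_jV_j\Big\}
=\frac{\Lambda^{|T|}}p\{(1+\varrho)^{|T|}-1\}.
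\]
This proves \eqref{eq:cov}, including the base case $k=0$. The same computation without the factor $a^\top X$ bounds $\Var(\hat\mu_T)$. Finally, $\varrho\le p^{1/M}/A$, so
\[
\frac{(1+\varrho)^M-1}p\le\sum_{j=1}^M\binom Mjp^{j/M-1}A^{-j}\le(1+1/A)^M-1.\qedhere
\]
\end{proof}

Let $\mW(N,B)=\{\sum_{|T|\le N}\alpha_Tv_T:\|\alpha\|_1\le B\}$. By multilinearity, $w\in\mW(N,B)$ implies
\begin{equation}\label{eq:closure}
\Sigma w\in\mW(N+1,B)\quad\text{and}\quad\E[y(w^\top X)^lX]\in\mW(lN+1,B^l).
\end{equation}
The second lemma finds a good index in such a set. We call a standard normal variable \textit{auxiliary} if it is independent of $(X,y)$ and of all other variables introduced.

\begin{lemma}\label{lem:index}
Let $L=\lceil\kappa\log(2K)\rceil$. There are $N\le LK^{4K^4}$ and $B\ge1$, depending only on $K$ and $\kappa$, with the following property. Under Assumption \ref{as}, there are independent standard normal variables $\xi$ and $\zeta$ such that:
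\begin{enumerate}
\item[(i)] either $\xi=u^\top X$ for some $u\in\mW(N,B)$, or $\xi$ is auxiliary;
\item[(ii)] the function $g(\xi,\zeta)=\E[y\mid\xi,\zeta]$ belongs to $\mG_K(\OPT)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If a constant classifier is optimal, take both variables auxiliary. Otherwise, let $\sgn(w_*^\top X-t_*)$ be optimal, with $\|w_*\|_\Sigma=1$. In this proof, lengths and orthogonality refer to $\langle\cdot,\cdot\rangle_\Sigma$. Put $\eta=1/K$.

\textbf{Step 1: Stopping rule.}
We construct orthonormal vectors $u_1,u_2,\ldots$ Suppose that $u_1,\ldots,u_j\in\mW(N_j,B_j)$ have been found, starting from $j=N_0=B_0=0$. Let $U$ be their span. If $j\ge1$, write
\[
w_*=u\cos\vartheta+z\sin\vartheta,\qquad\vartheta\in[0,\pi/2],
\]
with unit vectors $u\in U$ and $z\perp U$; the vector $z$ is not needed if $\vartheta=0$. Set $\xi=u^\top X$, and note that $u\in\mW(N_j,jB_j)$. If $j=0$, take $\xi$ auxiliary, $\vartheta=\pi/2$ and $z=w_*$.

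We stop in either of two cases.
\begin{itemize}
\item If $\sin\vartheta\le\eta$, take $\zeta$ auxiliary. By Lemma \ref{lem:tail}(a), $\sgn(\xi-t_*)$ has error at most $\OPT+\eta$. Also $\E[y\,h_k(\xi)\zeta]=0$ for all $k$, so (ii) holds.
\item If $|\E[y\,h_k(\xi)z^\top X]|\le\eta$ for all $k\le K$, take $\zeta=z^\top X$. The optimal classifier is a halfspace in $(\xi,\zeta)$, so (ii) holds.
\end{itemize}

\textbf{Step 2: Adding a direction.}
If we do not stop, then $\sin\vartheta>\eta$, and for some $k\le K$ the vector $b=\E[y\,h_k(\xi)X]$ satisfies
\[
|\langle\Sigma^{-1}b,z\rangle_\Sigma|=|b^\top z|>\eta.
\]
When $j=0$, this forces $k=0$ and $b=v_{[1]}$. The Cauchy--Schwarz inequality gives $\|\Sigma^{-1}b\|_\Sigma\le1$. Define
\[
a=\sum_{l=0}^{L-1}(I_p-\Sigma)^lb=\{I_p-(I_p-\Sigma)^L\}\Sigma^{-1}b.
\]
Then $\|a\|_\Sigma\le1$ and $\|a-\Sigma^{-1}b\|_\Sigma\le(1-1/\kappa)^L\le\eta/2$. Hence $|\langle a,z\rangle_\Sigma|\ge\eta/2$. The component $a^\perp$ of $a$ orthogonal to $U$ therefore has length in $[\eta/2,1]$. Put $u_{j+1}=a^\perp/\|a^\perp\|_\Sigma$. It satisfies
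\[
|\langle u_{j+1},w_*\rangle_\Sigma|=\frac{|\langle a,z\rangle_\Sigma|\sin\vartheta}{\|a^\perp\|_\Sigma}\ge\frac{\eta^2}2 .
\]
By Bessel's inequality, the construction stops at some $j\le4K^4$.

\textbf{Step 3: Size of the representation.}
By \eqref{eq:closure}, $b\in\mW(KN_j+1,B')$, where $B'\ge1$ depends only on $K$, $j$ and $B_j$. It follows that $a\in\mW(KN_j+L,2^LB')$. The coefficients subtracted to form $a^\perp$ are at most one in absolute value, and the normalizing factor is at most $2K$. So we may take
\[
N_{j+1}=KN_j+L,\qquad B_{j+1}=2K(2^LB'+jB_j).
\]
The lemma follows with $N=N_{4K^4}$ and $B=4K^4B_{4K^4}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:est}]
Take $N$ and $B$ from Lemma \ref{lem:index}. Then $M=KN+1$ has the stated size. Consider the event that $|\hat\mu_T-\mu_T|\le\delta$ for all $|T|\le M$. On this event, for $\|\alpha\|_1\le B$,
\[
|\hat q(\alpha)-q(\alpha)|\le B^2\delta,\qquad|\hat\nu_l(\alpha)-\nu_l(\alpha)|\le B^K\delta .
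\]
Take $\delta\le1/(4B^2)$. Every $\alpha$ admitted in \eqref{eq:est} then has $q(\alpha)\ge1/4$. Every $\alpha$ with $\|\alpha\|_1\le B$ and $q(\alpha)=1$ is admitted.

The quantities $\nu_l(\alpha)$ are bounded in terms of $K$ and $\kappa$ by Lemma \ref{lem:var}, and $|\gamma_k(t)|\le1$. Thus $\Gamma_t$ is Lipschitz on the relevant range, uniformly in $t$. We can therefore fix $\delta=\delta(K,\kappa)\le K^{-1/4}$ so that replacing $(q,\nu)$ by $(\hat q,\hat\nu)$ changes $\Gamma_t$ by at most $K^{-1/4}$. Together with Lemma \ref{lem:tail}(b), this gives
\[
\Big|\Gamma_t(\hat q(\alpha),\hat\nu(\alpha))-\E\big[y\sgn\big(w_\alpha^\top X/\sqrt{q(\alpha)}-t\big)\big]\Big|\le3K^{-1/4}
\]
for all admitted $\alpha$ and all $t$. Hence $\hat R\le1-2\,\OPT+3K^{-1/4}$.

Now let $\xi$ and $g$ be as in Lemma \ref{lem:index}. If $\xi=u^\top X$, then $\|u\|_\Sigma=1$, so both $u$ and $-u$ are admitted. If $\xi$ is auxiliary, then $1-2\,\opt_1(g)=|\E y|$. In either case,
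\[
\hat R\ge1-2\,\opt_1(g)-3K^{-1/4}\ge1-2\Psi_K(\OPT)-3K^{-1/4}.
\]
These bounds imply the proposition on the event. The number of trees depends only on $M$. By Lemma \ref{lem:var}, Chebyshev's inequality and a union bound, the event has probability at least $2/3$ if $A=A(K,\kappa)$ is large enough.
\end{proof}

\subsection{Proof of Proposition \ref{prop:plane}}
The constant $C_*$ comes from the next lemma. The monotonicity of $\theta$ is essential, because it makes $\theta$ a mixture of halfspaces.

\begin{lemma}\label{lem:cert}
There is an even function $\lambda:\R\to[0,1]$, nonincreasing on $[0,\infty)$, such that $\theta(s)=C_*s\lambda(s)$ is nondecreasing with values in $[-1,1]$, and
\begin{equation}\label{eq:cert}
\E\big|\sgn(Z-s)-\lambda(s)(Z-s)\big|\le1-1/C_*\qquad\text{for all }s\in\R.
\end{equation}
\end{lemma}
\begin{proof}
By symmetry, it suffices to consider $s\ge0$. The variable $|Z-s|$ has density
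\[
\varphi(u-s)+\varphi(u+s)=2e^{-s^2/2}\varphi(u)\cosh(su),\qquad u>0.
\]
The left side of \eqref{eq:cert} is $F(s,\lambda(s))$, where $F(s,\lambda)=\E\big|1-\lambda|Z-s|\big|$. This function is convex in $\lambda$. Differentiation shows that it is minimized at $\lambda=1/r(s)$, where $r(s)$ is the median of the weight $\pi_s(u)=u\varphi(u)\cosh(su)$:
\begin{equation}\label{eq:median}
\int_0^\infty\sgn(r(s)-u)\,\pi_s(u)\,du=0.
\end{equation}
The function $r$ is smooth by the implicit function theorem. At $s=0$, equation \eqref{eq:median} reads $\varphi(0)=2\varphi(r(0))$. Hence $r(0)=r_*$, and
\begin{equation}\label{eq:F0}
F(0,1/r_*)=\E\big[\sgn(r_*-|Z|)(1-|Z|/r_*)\big]=1-2\eps_*=1-1/C_*.
\end{equation}

We will use the following observation. Let $r$ be the median of a positive weight $\pi$. Suppose that $\ell(u)\ge\ell(r)$ for $u<r$, and $\ell(u)\le\ell(r)$ for $u>r$. Then
\begin{equation}\label{eq:cross}
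\int\sgn(r-u)\,\ell(u)\,\pi(u)\,du=\int\sgn(r-u)\{\ell(u)-\ell(r)\}\pi(u)\,du\ge0.
\end{equation}

\textbf{Step 1: $r(s)$ is nondecreasing.}
Differentiating \eqref{eq:median} gives
\[
2r'(s)\,\pi_s(r(s))=\int_0^\infty\sgn(r(s)-u)\{-u\tanh(su)\}\,\pi_s(u)\,du.
\]
The right side is nonnegative by \eqref{eq:cross}.

\textbf{Step 2: $F(s,1/r(s))$ is nonincreasing.}
Since $1/r(s)$ is the minimizer, the total derivative equals $\partial_sF$. We have
\[
\partial_s\{\varphi(u-s)+\varphi(u+s)\}=-\partial_u\{\varphi(u-s)-\varphi(u+s)\},
\]
and the last bracket vanishes at $u=0$. Integration by parts therefore gives
\[
\partial_sF(s,1/r(s))=-\frac{2e^{-s^2/2}}{r(s)}\int_0^\infty\sgn(r(s)-u)\,\frac{\tanh(su)}u\,\pi_s(u)\,du.
\]
This is nonpositive by \eqref{eq:cross}, since $\tanh(su)/u$ is nonincreasing in $u$.

\textbf{Step 3: $\beta(s)=r(s)/s$ is nonincreasing wherever $\beta(s)\ge2$.}
Substituting $u=sx$ shows that $\beta(s)$ is the median of $\tilde\pi_s(x)=xe^{-s^2x^2/2}\cosh(s^2x)$. We compute
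\[
\ell(x):=\partial_s\log\tilde\pi_s(x)=-sx^2\Big\{1-\frac{2\tanh(s^2x)}x\Big\}.
\]
The factor in braces is increasing in $x$, and it is positive at $x=\beta(s)$ when $\beta(s)\ge2$. So $\ell$ satisfies the hypothesis of \eqref{eq:cross} at $\beta(s)$. Differentiating the median equation yields
\[
2\beta'(s)\,\tilde\pi_s(\beta(s))=-\int_0^\infty\sgn(\beta(s)-x)\,\ell(x)\,\tilde\pi_s(x)\,dx\le0.
\]

\textbf{Step 4: Definition of $\lambda$.}
Let $\bar s=\inf\{s>0:\beta(s)\le C_*\}\in(0,\infty]$, and set
\[
\lambda(s)=\frac1{r(s)}\quad(s\le\bar s),\qquad\lambda(s)=\frac1{C_*s}\quad(s>\bar s).
\]
This function is continuous. By Step 1, it is nonincreasing and at most $1/r_*<1$. We have $\theta=C_*/\beta$ on $(0,\bar s]$ and $\theta=1$ beyond $\bar s$. Since $C_*>2$, Step 3 shows that $\theta$ is nondecreasing. Step 2 and \eqref{eq:F0} give \eqref{eq:cert} for $s\le\bar s$.

It remains to treat $s>\bar s$ when $\bar s<\infty$. Let $G(a)=\E(Z-a)_+$. Use the identities $|1-\lambda u|=1-\lambda u+2\lambda(u-1/\lambda)_+$ and $\E|Z-s|=s+2G(s)$. They give
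\[
F\Big(s,\frac1{C_*s}\Big)=1-\frac1{C_*}+\frac{2G(s)}{C_*s}\left\{\frac{G((C_*+1)s)+G((C_*-1)s)}{G(s)}-1\right\}.
\]
The expression in braces is nonpositive at $s=\bar s$, where \eqref{eq:cert} already holds. The function $G$ is log-concave, being a repeated tail integral of $\varphi$. Thus $-G'/G$ is positive and nondecreasing. It follows that $G(as)/G(s)$ is nonincreasing in $s>0$ for every $a\ge1$. As $C_*-1>1$, the expression in braces stays nonpositive for $s>\bar s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:plane}]
\textbf{Step 1: Compactness.}
Identify functions that agree almost everywhere. Then $\mG$ is compact and metrizable in the weak-$*$ topology of $L^\infty$. Halfspaces form a compact subset of $L^1$, so $\opt_1$ and $\opt_2$ are continuous on $\mG$. The maps $g\mapsto\E[g\,h_k(\xi)\zeta]$ are continuous as well.

The sets $\mG_K(\eps)$ are therefore compact. They decrease with $K$ and contain the function $1$. By completeness of the Hermite polynomials, their intersection is the feasible set in \eqref{eq:Psi}. Hence the maximum in \eqref{eq:Psi} is attained. Any limit point of maximizers over $\mG_K(\eps)$ lies in the intersection, which proves $\Psi_K(\eps)\downarrow\Psi(\eps)$.

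\textbf{Step 2: Comparison of the two errors.}
Let $g\in\mG_K(\eps)$, and take a halfspace attaining $\opt_2(g)$. If it does not depend on $\zeta$, then $\opt_1(g)\le\eps+1/K$ and the bound holds. Otherwise, after replacing $\zeta$ by $-\zeta$ if necessary, it equals $\sgn(\zeta-S)$ for an affine function $S$ of $\xi$. Apply \eqref{eq:cert} conditionally on $\xi$. Since $|g|\le1$,
\begin{align*}
1-2\,\opt_2(g)=\E[g\sgn(\zeta-S)]
&\le1-\frac1{C_*}+\E[g\,\lambda(S)(\zeta-S)]\\
&=1-\frac1{C_*}+\E[g\,\lambda(S)\zeta]+\frac1{C_*}\E[g\cdot\{-\theta(S)\}].
\end{align*}
The function $-\theta(S)$ is monotone in $\xi$ and takes values in $[-1,1]$. By Lemma \ref{lem:tail}(b), the last expectation is at most $1-2\,\opt_1(g)$. Rearranging gives
\begin{equation}\label{eq:key}
\opt_1(g)\le C_*\opt_2(g)+\frac{C_*}2\,\E[g\,\lambda(S)\zeta].
\end{equation}

\textbf{Step 3: The remainder.}
As a function of $\xi$, $\lambda(S)$ is unimodal with values in $[0,1]$. It is therefore half the difference of two monotone functions with values in $[-1,1]$. By Lemma \ref{lem:tail}(b), it lies within $2K^{-1/4}$ of its degree-$K$ Hermite truncation. Its Hermite coefficients have Euclidean norm at most one. The Cauchy--Schwarz inequality and the independence of $\xi$ and $\zeta$ give
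\[
|\E[g\,\lambda(S)\zeta]|\le\frac{\sqrt{K+1}}K+2K^{-1/4}\le3.1\,K^{-1/4}.
\]
Substituting this and $\opt_2(g)\le\eps+1/K$ into \eqref{eq:key} yields $\opt_1(g)\le C_*\eps+6K^{-1/4}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lower}}
Let $\rho$ be the inner product of two independent uniform unit vectors in $\R^m$. Then
\[
\E\rho^{2j}=\frac{(2j-1)!!}{m(m+2)\cdots(m+2j-2)}\le\frac{(2j-1)!!}{m^j},
\]
and the odd moments vanish. Comparison with $\mathcal N(0,1/m)$ gives, for $0\le n<m/2$ and $r>0$,
\begin{equation}\label{eq:sphere}
\E e^{n\rho^2}\le(1-2n/m)^{-1/2},\qquad\Pr(|\rho|>r)\le2e^{-mr^2/2}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Let $\xi$ be the first coordinate of $X$. Put $g_0(\xi)=\E[g\mid\xi]$ and $\Delta=g-g_0$. Under $P_0$, let $\E[y\mid X]=g_0(\xi)$. Under $P_v$, let $\E[y\mid X]=g(\xi,v^\top X)$. Here $v$ is uniform on the unit sphere orthogonal to the first axis.

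Clearly $\OPT(P_v)\le\opt_2(g)$. For every $f\in\mH$, the function $\E[f(X)\mid\xi]$ is monotone in $\xi$. So Lemma \ref{lem:tail}(b) gives $\OPT(P_0)=\opt_1(g)$.

Where $|g_0|=1$, we have $\Delta=0$ almost everywhere, and the ratios below are read as zero. The likelihood ratio of $P_v$ to $P_0$ is $L_v=1+y\Delta(\xi,v^\top X)/(1+yg_0(\xi))$. Summing over $y$ gives
\[
\E_{P_0}[L_vL_{v'}]=1+\E\left[\frac{\Delta(\xi,v^\top X)\,\Delta(\xi,v'^\top X)}{1-g_0(\xi)^2}\right].
\]
For fixed $\xi$, the Hermite coefficients of $\Delta(\xi,\cdot)$ of degrees $0$ and $1$ vanish. Also $\E[\Delta^2\mid\xi]\le1-g_0(\xi)^2$. Mehler's formula therefore gives $0\le\E_{P_0}[L_vL_{v'}]\le1+(v^\top v')^2$.

Since $n<p/4$ is an integer, $n\le(p-1)/4$. By \eqref{eq:sphere} with $m=p-1$,
\[
1+\chi^2\big(\E_vP_v^{\otimes n}\,\big\|\,P_0^{\otimes n}\big)\le\E e^{n(v^\top v')^2}\le\sqrt2 .
\]
The total variation distance is at most $\frac12(\sqrt2-1)^{1/2}<1/3$.
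\end{proof}

\subsection{Proof of Theorem \ref{thm:exp}}
\begin{proof}
Fix an integer $k\ge4/c$.

\textbf{Step 1: Two links with matching moments.}
The Gram matrix $\big(\int_{-1}^1x^{i+j}\varphi(x)\,dx\big)_{0\le i,j\le k}$ is invertible. Hence there is $D=D(k)\ge1$ with the following property. For any numbers $m_0,\ldots,m_k$, there is a function $\psi$, equal to a polynomial on $[-1,1]$ and to zero elsewhere, such that
\[
\E[Z^j\psi(Z)]=m_j\quad(0\le j\le k),\qquad\|\psi\|_\infty\le D\max_j|m_j|.
\]
Put $a=1/(5\sqrt D)$. For $\eps\in(0,a^2)$, put $\delta=\sqrt{\eps/D}<1$. Apply the property to
\[
m_j=(1-\eps)\,\E[Z^j\sgn(Z)1\{|Z|\le\delta\}].
\]
We have $m_0=0$ and $|m_j|\le\delta^2$, so $\|\psi\|_\infty\le\eps$. Define
\[
g_0(x)=(1-\eps)\sgn(x)-\psi(x),\qquad g_1(x)=(1-\eps)\sgn(x)1\{|x|>\delta\}.
\]
Both take values in $[-1,1]$. Their difference $\Delta=g_1-g_0$ is orthogonal to all polynomials of degree at most $k$.

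Let $v$ be a unit vector. If $\E[y\mid X]=g_0(v^\top X)$, then $\sgn(v^\top X)$ has error at most $\eps$. If $\E[y\mid X]=g_1(v^\top X)$, then every classifier has error at least
\[
\tfrac12\Pr(|Z|\le\delta)\ge\delta\varphi(1)\ge a\sqrt\eps.
\]

\textbf{Step 2: Changing one observation.}
Draw $v$ from the uniform law $\sigma$ on the unit sphere, and let $n=\lfloor p^{1-c}\rfloor$. Let $H_i$ be the law of the sample when the first $i$ labels use $g_0$ and the others use $g_1$. Under $H_{i-1}$ and $H_i$, the vector $X_i$ and the other $n-1$ observations have the same joint law. Let $\pi$ be the posterior of $v$ given those $n-1$ observations. It is independent of $X_i$, and
\[
\mathrm{TV}(H_{i-1},H_i)=\frac12\,\E\Big|\int\Delta(v^\top X_i)\,\pi(dv)\Big|
\le\big(\E|v^\top v'|^{k+1}\big)^{1/2}.
\]
Here $v$ and $v'$ are conditionally independent draws from $\pi$. The inequality follows from the Cauchy--Schwarz inequality, Mehler's formula and $|\Delta|\le2$.

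\textbf{Step 3: The posterior overlap.}
Let $\mathcal Z$ be the marginal probability of the $n-1$ observed labels given their covariates. The likelihood is at most one, so $d\pi/d\sigma\le1/\mathcal Z$. Summing over the possible label vectors gives $\E[1/\mathcal Z]\le2^{n-1}$. By \eqref{eq:sphere},
\[
\Pr(|v^\top v'|>r)\le2^ne^{-pr^2/2}.
\]
For $r^2=4n/p$, the right side is at most $e^{-n}$. Summing the bound of Step 2 over $i$ yields
\[
\mathrm{TV}(H_0,H_n)\le n\big\{(4n/p)^{(k+1)/4}+e^{-n/2}\big\}\le2^{(k+1)/2}p^{-c}+ne^{-n/2}.
\]
This is below $1/3$ for $p\ge p_0(c)$, uniformly in $\eps$. Hence no $(\eps,a\sqrt\eps)$-tester can use $n$ or fewer observations.
\end{proof}

\end{document}
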